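\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{bthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\DeclareMathOperator{\mob}{mob}
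\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Negative parts of Zariski decompositions of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger and Lehmann conjectured that the negative part of a Zariski decomposition of a cycle class is pushed forward from a proper subscheme. We disprove this for $k$-cycles on smooth complex projective $n$-folds whenever $2 \le k \le n-8$.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

When a pseudoeffective divisor fails to move, the reason can be found on a proper subvariety. By Nakayama \cite{na} and Boucksom \cite{bou}, its class is the sum of a movable class and of a combination of finitely many rigid prime divisors. Something similar holds for curves. The theorem of Boucksom, Demailly, P\u{a}un and Peternell \cite{bdpp} implies that an extremal pseudoeffective curve class is either movable or a limit of effective cycles lying in one divisor. These facts often allow one to treat movable classes first and then argue by induction on the dimension.

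Much less is known for cycles of intermediate dimension. Nakayama's construction extends to them and has an effective negative part (see \cite[III.2]{na} and \cite{ky}), but its positive part need not be movable \cite[Ex.~8.2]{fl1}. Fulger and Lehmann \cite{fl1} went the other way. They required the positive part to be movable, and selected it by means of Lehmann's mobility function $\mob$, an analogue for cycles of the volume of a divisor \cite{le}.

Let $X$ be a projective variety of dimension $n$ and let $N_k(X)$ be its space of real $k$-cycles up to numerical equivalence (the relevant cones are recalled in section \ref{not}).

\begin{defi}
\label{zar}
A {\it Zariski decomposition} of a big class $\gamma \in N_k(X)$ is an expression $\gamma = P+N$ with $P$ movable, $N$ pseudoeffective and $\mob(P)=\mob(\gamma)$. The class $N$ is its {\it negative part}.

A class in $N_k(X)$ is {\it supported} on a closed subset $Y \subseteq X$ if it is a limit of classes of effective real $k$-cycles contained in $Y$.
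\end{defi}

Zariski decompositions always exist, and they extend to pseudoeffective classes by taking limits \cite{fl1}. It is not clear from the definition that the negative part has any geometric meaning. This is the content of the following.

\begin{conj}[Fulger--Lehmann {\cite[Conj.~5.19]{fl1}}]
Any negative part is the push-forward of a pseudoeffective class from a proper closed subscheme of $X$.
\end{conj}

In particular a negative part should be supported on a proper closed subset. For divisors on smooth varieties such a decomposition is given by \cite{na, bou}. Fulger and Lehmann proved that every pseudoeffective curve class has at least one Zariski decomposition as in the conjecture \cite{fl1}. They also established the conjecture for classes that are exceptional for a morphism \cite{fl3}, and used this in their work on the conjectures of Debarre, Jiang and Voisin \cite{djv}. As far as we know, the general case has remained open.

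In this paper we show that the conjecture is false. The basic example is a face of the cone of surfaces that is not reached by movable classes on any variety.

\begin{bthm}
\label{face}
There are a smooth complex projective variety $M$ of dimension $10$ and a nef class $\nu \in N^2(M)$ such that the face
\[ F = \{\beta \in \Eff_2(M) : \nu \cdot \beta = 0\} \]
is nonzero and has the following property. If $f : Y \to M$ is a morphism from a smooth projective variety and $\beta \in N_2(Y)$ is a movable class with $f_*\beta \in F$, then $f_*\beta = 0$.
\end{bthm}

It follows that the dichotomy for extremal curve classes does not extend to cycles of higher dimension.

\begin{bthm}
\label{extremal}
Let $k$ and $n$ be integers with $2 \le k \le n-8$. There is a smooth complex projective variety $X$ of dimension $n$ such that
\begin{itemize}
\item[(i)] some extremal class of $\Eff_k(X)$ is neither movable nor supported on a proper closed subset of $X$;
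\item[(ii)] some class in $N^k(X)$ is positive on all nonzero movable classes and negative on a collection of $k$-dimensional subvarieties whose union is Zariski dense.
\end{itemize}
\end{bthm}

The class in (i) is not the sum of a movable class and a class supported on a proper closed subset. Hence no other way of selecting a movable positive part can save the conjecture. Nor does it help to consider only big classes, or to ask only for one good decomposition, as in the case of curves.

\begin{bthm}
\label{negative}
Let $k$ and $n$ be integers with $2 \le k \le n-8$. There are a smooth complex projective variety $X$ of dimension $n$ and a big class $\gamma \in N_k(X)$ such that no Zariski decomposition of $\gamma$ has its negative part supported on a proper closed subset of $X$.
\end{bthm}

Let us describe the example. The variety $M$ is a $\PP^4$-bundle over an abelian scheme $G \to S$, where $S$ is a surface mapping to a three-dimensional ball quotient. There is a non-torsion section $\sigma$ of $G$, and $F$ lies over an irrational multiple $\lambda\sigma$, which makes sense as a limit of multisections. On $M$ there is a tautological twisted $1$-form, and we arrange that the twisting line bundle is big on every surface whose class is close to $F$. Bogomolov's theorem then forces these surfaces to be tangent to the form. A covering family of such surfaces must lie over a single multisection of $G$, and this is incompatible with the irrationality of $\lambda$.

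The idea of obstructing the motion of a surface by a vanishing theorem goes back to Fulton and Lazarsfeld \cite{fula}. Irrational classes coming from abelian varieties were used in connection with Zariski decompositions by Cutkosky \cite{cu}, and the limit taken in Lemma \ref{shrink} is modelled on Tate's construction of canonical heights.

Our examples are real classes. We do not know whether there are rational ones, nor whether the conjecture holds when $k \ge 2$ and $2 \le n-k \le 7$.

\section{Notation}
\label{not}

We work over $\CC$, and varieties are irreducible and reduced. We omit pull-back symbols for bundles and classes when the morphism is clear. For a vector bundle $\mathcal V$ we write $\bP(\mathcal V)$ for the bundle of {\it lines} in $\mathcal V$.

Let $X$ be a projective variety. The {\it pseudoeffective cone} $\Eff_k(X) \subset N_k(X)$ is the closed convex cone generated by the $k$-dimensional subvarieties, and the classes in its interior are {\it big}. A class in the dual space $N^k(X)$ is {\it nef} if it is nonnegative on $\Eff_k(X)$. The product of a nef divisor class and a pseudoeffective class is pseudoeffective. We will use two results from \cite[Thm.~1.4 and Cor.~3.22]{fl2}:
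\begin{itemize}
\item[(A)] if $H$ is an ample real divisor class, the set $\{\alpha \in \Eff_k(X) : H^k \cdot \alpha \le c\}$ is compact for every $c$; in particular $H^k$ is positive on $\Eff_k(X) \setminus \{0\}$;
\item[(B)] if $f : X' \to X$ is a surjective morphism of projective varieties, then $f_*\Eff_k(X') = \Eff_k(X)$.
\end{itemize}

A {\it covering family} of $k$-cycles consists of a variety $T$ and a closed subvariety $U \subseteq T \times X$ which is flat of relative dimension $k$ over $T$ and dominates $X$. The {\it movable cone} $\Mov_k(X)$ is the closed convex cone generated by the classes of the fibers of covering families \cite[Def.~3.1]{fl1}. After a generically finite base change, and passing to irreducible components, one sees that families with irreducible general fiber are enough. We call the class of such a fiber a {\it covering class}.

\begin{lemma}
\label{cones}
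Let $X$ be a smooth projective variety.
\begin{itemize}
\item[(i)] Every movable class is a finite sum of classes, each of which is a limit of positive multiples of covering classes.
\item[(ii)] Let $\alpha \in N_k(X)$ be supported on a closed subset with irreducible components $Y_i$, and let $f_i : X_i \to Y_i \subseteq X$ be projective resolutions. Then $\alpha = \sum (f_i)_*\alpha_i$ with $\alpha_i \in \Eff_k(X_i)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an ample class $H$. The covering classes, rescaled to have degree $1$, have compact closure by (A). The convex hull of a compact subset of $N_k(X)$ is compact, and (i) follows.

For (ii), write $\alpha$ as the limit of the classes of $\sum_i Z_{ij}$, with $Z_{ij}$ an effective cycle on $Y_i$. The degrees of the $Z_{ij}$ are bounded. By (A) we can pass to a subsequence along which $[Z_{ij}]$ converges in $N_k(Y_i)$ for every $i$. Now apply (B).
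\end{proof}

Finally we recall Bogomolov's theorem \cite{bog}, \cite[Cor.~6.9]{ev}:
\begin{itemize}
\item[(C)] if $L$ is a big line bundle on a smooth projective surface $Z$, then every morphism $L \to \Omega_Z$ is zero.
\end{itemize}
Here and below $\Omega$ denotes the sheaf of $1$-forms.

\section{A surface in a ball quotient}
\label{ball}

Let $V = \CC^4$ with the Hermitian form $\langle u,v \rangle = -u_0\bar v_0 + u_1\bar v_1 + u_2\bar v_2 + u_3\bar v_3$, and let $\BB \subset \bP(V)$ be the ball of negative lines. A {\it complex geodesic} is a nonempty intersection of $\BB$ with a projective line. Let $\cL \subset V \otimes \cO_{\BB}$ be the tautological line bundle and let $\cE \subset V^{\vee} \otimes \cO_{\BB}$ be its annihilator. We have, equivariantly for $U(3,1)$,
\begin{equation}
\label{euler}
0 \to \cE \to V^{\vee} \otimes \cO_{\BB} \to \cL^{-1} \to 0 \qquad \mbox{and} \qquad \Omega_{\BB} \cong \cE \otimes \cL.
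\end{equation}

Let $\Lambda = \Z[\sqrt{-1}]^4 \subset V$ and let $\Gamma \subset SU(3,1)$ be the subgroup of elements that preserve $\Lambda$ and act trivially on $\Lambda/3\Lambda$. It acts freely on $\BB$. By \cite{bb}, the threefold $B = \Gamma \backslash \BB$ is the complement of finitely many points in a projective variety $B^*$. The bundles $\cL$ and $\cE$ descend to $B$, and the middle term of the sequence in \eqref{euler} descends to a flat bundle.

We use the standard family of abelian fourfolds over $B$, see \cite{sh}. For $\ell \in \BB$, the map $v \mapsto (v \bmod \ell, \ \langle \cdot , v\rangle|_{\ell})$ is an isomorphism of real vector spaces from $V$ to $V/\ell \oplus \ell^{\vee}$. The complex torus
\[ A_{\ell} = (V/\ell \oplus \ell^{\vee})/\Lambda \]
varies holomorphically with $\ell$ and is principally polarized by the imaginary part of $\langle \ , \ \rangle$. These tori descend to a projective abelian scheme $\pi : \cA \to B$, and by construction
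\begin{equation}
\label{hodge}
\Omega_{\cA/B} = \cE \oplus \cL.
\end{equation}
A nonzero vector $e \in \ell = \cL_{\ell}$ thus defines a holomorphic $1$-form $\omega_{\ell}$ on $A_{\ell}$, well defined up to a scalar, whose period along $v \in \Lambda$ is $\langle e,v \rangle$.

All holomorphic bundles and bundle maps on $B$ or $\cA$ will eventually be pulled back to projective varieties, where they are algebraic by GAGA.

\begin{lemma}
\label{szero}
There is a smooth projective surface $S_0 \subset B$ with ample normal bundle such that
\begin{itemize}
\item[(i)] $\cL|_{S_0}$ is ample and $\cE|_{S_0}$ is nef;
\item[(ii)] $(\cE^{\vee} \otimes \cL)|_{S_0}$ is ample;
\item[(iii)] outside a subset of measure zero of $S_0$, the lifts $\ell \in \BB$ of a point satisfy $\ell^{\perp} \cap \Lambda = \{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Embed $B^*$ in a projective space and let $\Pi$ be the vector space of forms of degree $5$. A point of the fivefold $\bP(T_{\BB})$ determines a pointed complex geodesic, and hence, by taking the fifth infinitesimal neighborhood of the point in the geodesic, a subscheme of $B$ of length $6$. Any such subscheme imposes $6$ independent conditions on $\Pi$. The forms vanishing on one of them are therefore the image of a complex manifold of dimension $\dim \Pi - 1$, and they have measure zero. By Bertini's theorem we can choose a form outside this set which cuts out a smooth irreducible surface $S_0$ disjoint from $B^* \setminus B$. Its normal bundle is ample, and
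\begin{equation}
\label{nogeod}
S_0 \mbox{ does not contain the image of a nonempty open subset of a complex geodesic.}
\end{equation}

For $0 \neq v \in \Lambda$ the set $\{\ell \in \BB : \ell \perp v\}$ is either empty or a smooth surface covered by complex geodesics. By \eqref{nogeod} it meets the preimage of $S_0$ in an analytic subset of dimension at most $1$. This gives (iii).

The form $\langle \ , \ \rangle$ induces $U(3,1)$-invariant metrics on $\cL$, on $\cE$ and on $\cE^{\vee} = V/\cL$. The group acts transitively on $\BB$, $\bP(\cE^{\vee})$ and $\bP(\cE)$, so it is enough to compute curvatures at one point. We write them as Hermitian forms, up to a common positive constant. Let $\ell$ be spanned by $e = (1,z_1,z_2,z_3)$. Then $\|e\|^2 = 1-|z|^2$, and the curvature of $\cL$ at $z=0$ is $|dz_1|^2+|dz_2|^2+|dz_3|^2$. On $\bP(\cE^{\vee})$ the tautological line is locally spanned by the class of $v = (0,w_1,w_2,1)$, and
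\[ \|v \bmod \ell\|^2 = 1+|w_1|^2+|w_2|^2+\frac{|w_1\bar z_1+w_2\bar z_2+\bar z_3|^2}{1-|z|^2}. \]
The curvature of $\cO_{\bP(\cE^{\vee})}(1)$ at the origin is then $|dw_1|^2+|dw_2|^2+|dz_3|^2 \ge 0$. This proves (i).

On $\bP(\cE)$ the tautological line is locally spanned by $\varphi = (w_0,w_1,w_2,1) \in V^{\vee}$, where $w_0 = -w_1z_1-w_2z_2-z_3$, and $\|\varphi\|^2 = 1+|w_1|^2+|w_2|^2-|w_0|^2$. Hence the curvature $\kappa$ of $\cO_{\bP(\cE)}(1) \otimes \cL$ is, at the origin,
\[ |dz_1|^2+|dz_2|^2+|dw_1|^2+|dw_2|^2. \]
So $\kappa$ is semipositive, with a kernel of dimension one at every point. On the disc $\Delta = \{z_1=z_2=w_1=w_2=0\}$ we have $\|\varphi\| = \|e\|$, so that $\kappa|_{\Delta} = 0$. It follows that the leaves of the foliation $\ker \kappa$ are the translates of $\Delta$. They project isomorphically onto complex geodesics.

Let $Z \subseteq \bP(\cE|_{S_0})$ be a subvariety of dimension $d>0$. If $\int_Z \kappa^d = 0$, then $\ker\kappa$ is tangent to $Z$ at all smooth points of $Z$. Thus $Z$ contains an open subset of a leaf, which contradicts \eqref{nogeod}. Therefore $\int_Z \kappa^d > 0$, and (ii) follows from the Nakai--Moishezon criterion.
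\end{proof}

Set $\cA_0 = \pi^{-1}(S_0)$ and $x = c_1(\cL)$. Let $\Theta$ be a symmetric relatively ample line bundle on $\cA_0$ which is trivial along the zero section. By the theorem of the cube \cite[I.1.3]{fc}, for any $S_0$-scheme $T$ the map $\cA_0(T) \to \operatorname{Pic}(T)$, $a \mapsto a^*\Theta$, is a quadratic form. If $\Theta + cx$ is ample, so is its pull-back $q^2\Theta + cx$ under multiplication by $q \ge 1$. Hence $\Theta$ is nef.

Fix an elliptic curve $E$ without complex multiplication. It will only play a role in section \ref{min}. Let
\[ S \subset \cA_0 \times E \]
be a smooth irreducible surface cut out by five general members of a very ample linear system, and let $\sigma : S \to \cA_0$ and $\tau : S \to E$ be the projections.

\begin{lemma}
\label{surface}
The normal bundle of $S$ in $\cA \times E$ is nef, and the intersection numbers $x^2$, $x \cdot \tau^*[0]$ and $x \cdot \sigma^*\Theta$ on $S$ are positive.
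\end{lemma}
\begin{proof}
The normal bundle is an extension of the pull-back of the normal bundle of $S_0$ by a sum of ample line bundles. The first two numbers are positive multiples of degrees of nonzero effective cycles on $\cA_0 \times E$. Let $C \subset S_0$ be a smooth curve whose class is a multiple of $x$. The third number is a positive multiple of the degree of $\Theta$ on $\pi^{-1}(C) \times E$, where $\Theta$ is nef and not numerically trivial.
\end{proof}

In particular $S \to S_0$ is generically finite.

\section{A projective bundle over an abelian scheme}
\label{tenfold}

Let $W = \cA \times_B \cA$. By \eqref{hodge} we have $\Omega_{W/B} = (\cE \oplus \cL) \oplus (\cE \oplus \cL)$. Let $\cF \subset \Omega_W$ be the preimage of $\cL \oplus \cL$. It is a subbundle of rank $5$, and by \eqref{euler} there is an exact sequence
\begin{equation}
\label{F}
0 \to \cE \otimes \cL \to \cF \to \cL \oplus \cL \to 0.
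\end{equation}

\begin{defi}
Let $G = S \times_B \cA$, a projective abelian scheme of relative dimension $4$ over $S$. Let $\iota : G \to W$ be given by $\iota(s,a) = (\sigma(s),a)$. We set
\[ M = \bP(\iota^*\cF) \]
and we denote by $\cN$ the tautological line subbundle on $M$. Put
\[ \xi = c_1(\cN) \qquad \mbox{and} \qquad y = x-\xi. \]
The {\it tautological form} $\vartheta : \cN \to \Omega_M$ is the inclusion of $\cN$ in the pull-back of $\Omega_W$, followed by the pull-back of forms along $M \to G \to W$.
\end{defi}

The variety $M$ is smooth and projective of dimension $10$.

\begin{lemma}
\label{nef}
The class $xy \in N^2(M)$ is nef, and there is $0 < \varepsilon < 1$ such that $x+y-\varepsilon x \in N^1(M)$ is nef.
\end{lemma}
\begin{proof}
Recall that pull-backs, extensions and quotients of nef $\Q$-twisted bundles are nef \cite[\S 6.2]{la}. By \eqref{F} and Lemma \ref{szero}(i), the bundle $\cF \otimes \cL^{-1}$ is nef on $M$. So is its quotient $\cR = (\cF/\cN) \otimes \cL^{-1}$. Flat bundles have numerically trivial Chern classes, so \eqref{euler} and \eqref{F} give
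\[ c(\cR) = \frac{1}{(1-x)(1-y)}, \qquad c_1(\cR)^2-c_2(\cR) = (x+y)^2-(x^2+xy+y^2) = xy. \]
The degree of $c_1(\cR)^2-c_2(\cR)$ on a surface $Z$ is the top self-intersection of the nef line bundle $\cO(1)$ on $\bP(\cR^{\vee}|_Z)$. Hence $xy$ is nef.

Dualizing \eqref{F} we obtain
\[ 0 \to \cL \oplus \cL \to \cF^{\vee} \otimes \cL^{\otimes 2} \to \cE^{\vee} \otimes \cL \to 0. \]
By Lemma \ref{szero}, the outer terms are pull-backs of ample bundles on $S_0$. They remain nef after a twist by $-\varepsilon x$, for a small rational $\varepsilon > 0$. The same is then true of the middle term and of its quotient $\cN^{-1} \otimes \cL^{\otimes 2}$, whose class is $x+y$.
\end{proof}

Let $a : G \to \cA_0$ be the second projection, and write also $\sigma$ for the composition $G \to S \to \cA_0$. Set $u = a^*\Theta$ and $w = \sigma^*\Theta$. There is a rational class $v \in N^1(G)$ such that
\[ (qa-p\sigma)^*\Theta \equiv q^2u-2pq\,v+p^2w \quad \mbox{for all } p,q \in \Z. \]
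Fix an ample class $h$ on $S$. For $t \in \R$ we define
\begin{equation}
\label{theta}
\theta_t = u-2tv+t^2w, \qquad D = h+x+y, \qquad H_t = \theta_t + D.
\end{equation}

\begin{lemma}
\label{ample}
For every $t \in \R$ the class $\theta_t$ is nef and $H_t$ is ample on $M$.
\end{lemma}
\begin{proof}
The class $\theta_t$ is nef for rational $t$ because $\Theta$ is nef, and hence for all $t$. On a fiber of $G \to S$ the map $qa-p\sigma$ is multiplication by $q$ followed by a translation, so $v$ and $w$ are numerically trivial there. Thus $\theta_t$ is a convex combination of rational classes $u+c_1v+c_2w$ that are relatively ample over $S$. The sum of a nef relatively ample class and the pull-back of an ample class is ample. Applying this to $G \to S$, we see that $\theta_t+h$ is ample on $G$. Applying it to $M \to G$ and to $x+y$, we see that $H_t$ is ample.
\end{proof}

\begin{lemma}
\label{zero}
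There is a surface $Z_0 \subset M$, mapping isomorphically onto $S$, such that $y|_{Z_0} = 0$.
\end{lemma}
\begin{proof}
The conormal bundle of $\cA \times_B 0$ in $W$ is a subbundle of the restriction of $\Omega_W$, and it maps isomorphically onto the second summand $\cE \oplus \cL$ of $\Omega_{W/B}$. Therefore $\cF$ has a subbundle isomorphic to $\cL$ along $\cA \times_B 0$. This subbundle defines a lift $Z_0 \subset M$ of the zero section of $G$, and $\cN|_{Z_0} \cong \cL$.
\end{proof}

\section{Proof of Theorem \ref{face}}
\label{pfthm1}

Fix an irrational number $\lambda \in \R$ and set $H = H_{\lambda}$. We first show how to move a pseudoeffective class towards $\lambda\sigma$.

\begin{lemma}
\label{shrink}
For every $\beta \in \Eff_2(M)$ there is $\beta' \in \Eff_2(M)$ such that
\[ x^2 \cdot \beta' = x^2 \cdot \beta, \qquad xy \cdot \beta' = xy \cdot \beta, \qquad H^2 \cdot \beta' = D^2 \cdot \beta. \]
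\end{lemma}
\begin{proof}
Let $p \in \Z$ and $q \ge 1$. The map $\phi : W \to W$, $\phi(a_1,a_2) = (a_1,qa_2-pa_1)$, is finite \'etale of degree $q^8$. The isomorphism $\phi^*\Omega_W \to \Omega_W$ is the identity on $\Omega_B$ and acts on the two copies of $\cE \oplus \cL$ in $\Omega_{W/B}$ by a matrix of integers. Hence it identifies $\phi^*\cF$ with $\cF$. Through $\iota$, the map $\phi$ is compatible with the endomorphism $(s,a) \mapsto (s,qa-p\sigma(s))$ of $G$. We get a finite \'etale morphism $\phi_{p,q} : M \to M$ over $S$, of degree $q^8$, with $\phi_{p,q}^*\cN \cong \cN$. Thus $\phi_{p,q}^*$ fixes $x$, $y$ and $D$, and
\[ H_{p/q} = \phi_{p,q}^*(q^{-2}u+D). \]

Choose rational numbers $t_j = p_j/q_j$ converging to $\lambda$, with $q_j \to \infty$, and set $\beta_j = q_j^{-8}\phi_{p_j,q_j}^*\beta$. These classes are pseudoeffective and have the same degrees as $\beta$ against $x^2$ and $xy$. Moreover
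\[ H_{t_j}^2 \cdot \beta_j = (q_j^{-2}u+D)^2 \cdot \beta \longrightarrow D^2 \cdot \beta. \]
For $j \gg 0$ the class $2H_{t_j}-H$ is ample, so $H^2 \cdot \beta_j \le 4H_{t_j}^2 \cdot \beta_j$ is bounded. By (A) a subsequence of the $\beta_j$ converges, and we let $\beta'$ be its limit.
\end{proof}

We can now construct the face.

\begin{prop}
\label{numbers}
There is a nef class $\nu \in N^2(M)$ such that $F = \{\beta \in \Eff_2(M) : \nu \cdot \beta = 0\}$ is nonzero and every nonzero $\beta \in F$ satisfies
\begin{equation}
\label{four}
x^2 \cdot \beta > 0, \qquad \xi x \cdot \beta > 0, \qquad \xi^2 \cdot \beta > 0, \qquad \theta_{\lambda} x \cdot \beta = 0.
\end{equation}
\end{prop}
\begin{proof}
Let $c = (D^2 \cdot Z_0)/(x^2 \cdot Z_0)$, with $Z_0$ as in Lemma \ref{zero}, and choose $K > 4c/\varepsilon^2$, with $\varepsilon$ as in Lemma \ref{nef}. Set
\[ \mu = \min\{(H^2+Kxy) \cdot \beta : \beta \in \Eff_2(M), \ x^2 \cdot \beta = 1\}. \]
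The minimum exists by (A), since $xy$ is nef. Applying Lemma \ref{shrink} to $[Z_0]/(x^2 \cdot Z_0)$ we find that $\mu \le c$. Define
\[ \nu = H^2+Kxy-\mu x^2. \]
If $\beta \neq 0$ is pseudoeffective and $x^2 \cdot \beta = 0$, then $\nu \cdot \beta \ge H^2 \cdot \beta > 0$. Together with the definition of $\mu$, this shows that $\nu$ is nef, that $F \neq \{0\}$ and that $x^2$ is positive on $F \setminus \{0\}$.

Let $\beta \in F$ with $x^2 \cdot \beta = 1$. Then $xy \cdot \beta \le \mu/K < \varepsilon^2/4$, so $\xi x \cdot \beta = 1-xy \cdot \beta > 0$. Since $\xi^2 = (x+y)^2-4xy$, Lemma \ref{nef} gives
\[ \xi^2 \cdot \beta \ge \varepsilon^2-4xy \cdot \beta > 0. \]
Finally let $\beta'$ be given by Lemma \ref{shrink}. As $\beta$ attains the minimum $\mu$, we have $H^2 \cdot \beta \le H^2 \cdot \beta' = D^2 \cdot \beta$. The classes $\theta_{\lambda}$, $x$ and $D-\varepsilon x$ are nef, so
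\[ 0 \ge (H^2-D^2) \cdot \beta = \theta_{\lambda}(\theta_{\lambda}+2D) \cdot \beta \ge 2\varepsilon\,\theta_{\lambda}x \cdot \beta \ge 0. \qedhere \]
\end{proof}

The next lemma converts the two inequalities involving $\xi$ into a differential equation.

\begin{lemma}
\label{tangent}
Let $f : Y \to M$ be a morphism from a smooth projective variety. Suppose that there is a covering class $\zeta \in N_2(Y)$ with $\xi^2 \cdot \zeta > 0$ and $\xi x \cdot \zeta > 0$. Then the pull-back $f^*\cN \to \Omega_Y$ of the tautological form is zero.
\end{lemma}
\begin{proof}
Take a covering family of class $\zeta$ with irreducible general fiber. Resolving its total space and shrinking its base, we obtain a smooth projective morphism $U \to T$ of smooth varieties and a dominant morphism $U \to Y$, such that each fiber $Z$ is an irreducible surface whose class pushes forward to $\zeta$.

On $Z$ we have $\xi^2 > 0$ and $\xi \cdot x > 0$ with $x$ nef, so $\cN|_Z$ is big by Riemann--Roch. Consider
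\[ 0 \to \cO_Z^{\oplus \dim T} \to \Omega_U|_Z \to \Omega_Z \to 0. \]
There is no nonzero map from $\cN|_Z$ to $\Omega_Z$ by (C), and there is none to $\cO_Z$ because $\cN|_Z$ is big. Hence the pull-back $\cN \to \Omega_U$ of $\vartheta$ vanishes along every fiber, so it is zero. Since $U \to Y$ is generically smooth, the lemma follows.
\end{proof}

Solutions of this equation that dominate $S$ are very restricted.

\begin{lemma}
\label{integral}
Let $f : Y \to M$ be a morphism from a smooth projective variety. Suppose that $Y \to S$ is surjective and that the pull-back $f^*\cN \to \Omega_Y$ of the tautological form is zero. Then either $-\xi$ is nef on $Y$, or the image of $Y$ in $G$ is a surface.
\end{lemma}
\begin{proof}
Let $\psi : f^*\cN \to \cL$ be the second component of the map $f^*\cN \to \cF \to \cL \oplus \cL$ on $Y$.

Assume first that $\psi = 0$. The kernel of $\Omega_W \to \pr_2^*\Omega_{\cA/B}$ is $\pr_1^*\Omega_{\cA}$. Therefore $f^*\cN$ is a subbundle of the pull-back to $Y$ of
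\[ \sigma^*\Omega_{\cA} \subset \Omega_{\cA \times E}|_S, \]
and the tautological form factors through the pull-back of $\Omega_S$. The latter injects into $\Omega_Y$, because $Y \to S$ is surjective. It follows that $f^*\cN$ is a subbundle of the pull-back of the conormal bundle of $S$ in $\cA \times E$. By Lemma \ref{surface}, $-\xi$ is nef on $Y$.

Now assume that $\psi \neq 0$. For general $s \in S$ the fiber $Y_s$ is smooth and $\psi$ does not vanish identically on any of its components. By Lemma \ref{szero}(iii) we can choose such an $s$ so that $G_s = A_{\ell}$ with $\ell^{\perp} \cap \Lambda = \{0\}$. Let $Y'$ be a component of $Y_s$ and let $g : Y' \to A_{\ell}$ be the induced map. The pull-back of the tautological form to $Y'$ is $\psi \cdot g^*\omega_{\ell}$, so $g^*\omega_{\ell} = 0$. By the description of the periods of $\omega_{\ell}$, the image of $H_1(Y',\Z) \to H_1(A_{\ell},\Z) = \Lambda$ lies in $\ell^{\perp}$, and hence it is zero. Then $g$ lifts to the universal cover of $A_{\ell}$, so it is constant. The image of $Y$ in $G$ thus has a finite nonempty fiber over $s$, and it is a surface.
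\end{proof}

\begin{proof}[Proof of Theorem \ref{face}]
Let $\nu$ and $F$ be as in Proposition \ref{numbers}. Suppose that $f : Y \to M$ and $\beta \in \Mov_2(Y)$ satisfy $0 \neq f_*\beta \in F$. Write $\beta$ as a sum as in Lemma \ref{cones}(i). Since $\nu$ is nef, all the summands push forward into $F$, and one of them has nonzero push-forward. So we may assume that $\beta$ is a limit of positive multiples of covering classes.

By \eqref{four} some covering class satisfies the hypothesis of Lemma \ref{tangent}, and the tautological form pulls back to zero on $Y$. Since $x^2 \cdot \beta > 0$, the map $Y \to S$ is surjective. Since $\xi x \cdot \beta > 0$, the class $-\xi$ is not nef on $Y$. By Lemma \ref{integral} the image of $Y$ in $G$ is a surface $\Sigma$. The push-forward of $\beta$ to $G$ is then a positive multiple of $[\Sigma]$.

Consider the polynomial
\[ Q(t) = \theta_t x \cdot \Sigma = ux \cdot \Sigma-2t\,(vx \cdot \Sigma)+t^2(wx \cdot \Sigma). \]
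It has rational coefficients, and its leading coefficient is positive by Lemma \ref{surface}, because $\Sigma$ dominates $S$. It is nonnegative on $\R$ by Lemma \ref{ample}, and $Q(\lambda) = 0$ by \eqref{four}. Hence $\lambda$ is a double root, so $\lambda = (vx \cdot \Sigma)/(wx \cdot \Sigma) \in \Q$. This is a contradiction.
\end{proof}

\section{Minimal supports}
\label{min}

We do not know whether a nonzero class of $F$ can be supported on a proper subvariety of $M$. We get around this by passing to a support of least dimension. In order to prescribe that dimension, we first enlarge $M$ one step at a time.

Choose real numbers $\lambda_1, \lambda_2, \ldots$ such that $1, \lambda_1, \lambda_2, \ldots$ are linearly independent over $\Q$. For $r \ge 0$ let $M_r = M \times E^r$. Let $z_0 : M_r \to E$ be induced by $\tau$, and let $z_1, \ldots, z_r$ be the projections to the factors of $E^r$. Normalize the invariant form $dz$ on $E$ so that $\sqrt{-1}\,dz \wedge d\bar z$ has integral $1$. For $1 \le i \le r$ let $e_i$ be the class of
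\[ \sqrt{-1}\,(dz_i-\lambda_i dz_0) \wedge (d\bar z_i-\lambda_i d\bar z_0). \]
This is the limit of $q^{-2}(qz_i-pz_0)^*[0]$ as $p/q \to \lambda_i$. So $e_i$ is a nef divisor class on $M_r$, it has degree $1$ on the $i$-th factor $E$, and $e_i^2 = 0$. The class $L_r = H+e_1+\cdots+e_r$ is represented by a K\"ahler form, and hence it is ample. Set
\[ \nu_r = \nu+L_r \cdot (e_1+\cdots+e_r), \qquad F_r = \{\beta \in \Eff_2(M_r) : \nu_r \cdot \beta = 0\}. \]
The class $\nu_r$ is nef. Let $\rho_r : M_r \to M$ be the projection. By (A), a pseudoeffective class $\beta$ lies in $F_r$ if and only if $(\rho_r)_*\beta \in F$ and $e_i \cdot \beta = 0$ in $N_1(M_r)$ for all $i$. In that case $L_r^2 \cdot \beta = H^2 \cdot (\rho_r)_*\beta$. Therefore
\begin{equation}
\label{proj}
(\rho_r)_*(F_r \setminus \{0\}) \subseteq F \setminus \{0\}.
\end{equation}

\begin{lemma}
\label{steps}
For every $r \ge 0$ the face $F_r$ is nonzero. If $d_r$ is the least dimension of a closed subset of $M_r$ supporting a nonzero class of $F_r$, then
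\[ d_0 \le 10, \qquad d_{r+1} \le d_r+1, \qquad d_r \ge r+1. \]
In particular every integer $n \ge 10$ is equal to $d_r$ for some $r$.
\end{lemma}
\begin{proof}
We have $F_0 = F \neq \{0\}$ and $d_0 \le \dim M = 10$. Suppose that $F_r \neq \{0\}$. By Lemma \ref{cones}(ii), and because $\nu_r$ is nef, there are a smooth projective variety $X$ of dimension $d_r$, a morphism $f : X \to M_r$ that is birational onto its image, and $\alpha \in \Eff_2(X)$ such that
\begin{equation}
\label{choice}
\beta := f_*\alpha \in F_r \setminus \{0\}.
\end{equation}
On $M_{r+1} = M_r \times E$ consider $\beta' = e_{r+1} \cdot (\beta \times [E])$. It pushes forward to $\beta$, and $e_i \cdot \beta' = 0$ for $1 \le i \le r+1$. It is also the push-forward of the pseudoeffective class $e_{r+1} \cdot (\alpha \times [E])$ on $X \times E$. Hence $\beta' \in F_{r+1} \setminus \{0\}$ and $d_{r+1} \le d_r+1$.

To prove that $d_r \ge r+1$ we show that $g = (z_0,\ldots,z_r) \circ f : X \to E^{r+1}$ is surjective. The class $x \cdot \alpha$ is a limit of classes of effective real $1$-cycles on $X$. Their push-forwards by $g$ have bounded degree, so a subsequence converges weakly to a closed positive current $T$ of bidimension $(1,1)$ with support in $g(X)$. The push-forward of $\alpha$ to $S$ is a positive multiple of $[S]$, by \eqref{proj} and \eqref{four}. So by Lemma \ref{surface} the positive measure
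\[ m = T \wedge \sqrt{-1}\,dz_0 \wedge d\bar z_0 \]
has total mass $\tau^*[0] \cdot x \cdot \alpha > 0$.

Use the local linear coordinates $z_0$ and $z_i' = z_i-\lambda_i z_0$. The positive measure $T \wedge \sqrt{-1}\,dz_i' \wedge d\bar z_i'$ has total mass $e_i \cdot x \cdot \alpha = 0$. By the Cauchy--Schwarz inequality, $m$ is the only nonzero coefficient of $T$. Evaluating $T$ on $d(\chi\,d\bar z_0)$ and $d(\chi\,dz_0)$, for smooth functions $\chi$, we see that $m$ is annihilated by $\partial/\partial z_0$ and $\partial/\partial \bar z_0$ in these coordinates. That is, $m$ is invariant under translation by the image of the line $\CC \cdot (1,\lambda_1,\ldots,\lambda_r)$. Since $\operatorname{End}(E) = \Z$, no nonzero homomorphism $E^{r+1} \to E$ vanishes on this subgroup, so it is Zariski dense. The closed set $g(X)$ contains one of its translates, and hence $g(X) = E^{r+1}$.

For the last assertion, take the least $r$ with $d_r \ge n$.
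\end{proof}

Theorems \ref{extremal} and \ref{negative} will both follow from the next statement.

\begin{prop}
\label{main}
Let $2 \le k \le n-8$. There are a smooth projective variety $X$ of dimension $n$, nef classes $\nu_X, \eta \in N^k(X)$ and a class $\alpha \in \Eff_k(X)$ such that
\begin{itemize}
\item[(i)] $\nu_X \cdot \alpha = 0$ and $\eta \cdot \alpha > 0$;
\item[(ii)] $\nu_X$ is positive on $\Mov_k(X) \setminus \{0\}$;
\item[(iii)] if $N \in N_k(X)$ is supported on a proper closed subset and $\nu_X \cdot N = 0$, then $\eta \cdot N = 0$.
\end{itemize}
\end{prop}
\begin{proof}
Assume first that $k=2$. By Lemma \ref{steps} we have $n = d_r$ for some $r$. Take $f : X \to M_r$ and $\alpha$ as in \eqref{choice}, and set $\nu_X = f^*\nu_r$ and $\eta = (f^*L_r)^2$. Then (i) holds. If $N$ is as in (iii), then $f_*N \in F_r$ is supported on a closed subset of dimension less than $d_r$. So $f_*N = 0$, which gives (iii).

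Let $\beta \in \Mov_2(X)$ with $\nu_X \cdot \beta = 0$. By Theorem \ref{face}, applied to $\rho_r \circ f$, and by \eqref{proj}, we have $f_*\beta = 0$. The class $f^*L_r$ is nef and big, so it is the sum of an ample class $L$ and the class of an effective real divisor. If a surface $Z$ is not contained in this divisor, then
\[ (f^*L_r)^2 \cdot Z \ge f^*L_r \cdot L \cdot Z \ge L^2 \cdot Z. \]
Hence $\eta \ge L^2$ on covering classes, and so on the movable cone. We get $L^2 \cdot \beta \le \eta \cdot \beta = 0$, and $\beta = 0$ by (A). This proves (ii).

Now let $k = m+2$ with $m \ge 1$. Let $X$, $\nu_X$, $\eta$, $\alpha$ be given by the previous case in dimension $n-m \ge 10$. Set $X' = X \times \PP^m$, let $b$ be the hyperplane class and let $L$ be ample on $X$. We claim that
\[ \nu_{X'} = \nu_X b^m+L^3(L+b)^{m-1}, \qquad \eta' = \eta\,b^m, \qquad \alpha' = \alpha \times [\PP^m] \]
have the required properties. For $\beta \in \Eff_k(X')$ put $R(\beta) = (\pr_X)_*(b^m \cdot \beta) \in \Eff_2(X)$. By the projection formula, $\eta'$ and both summands of $\nu_{X'}$ are nef. Since $R(\alpha') = \alpha$ and $L^3 \cdot \alpha' = 0$, (i) holds.

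Let $U \subseteq T \times X'$ be a covering family with fiber class $\zeta$. If $U \to T \times \PP^m$ is not dominant, then $R(\zeta) = 0$. Otherwise, over an open subset of $T \times \PP^m$, it is a covering family of $2$-cycles on $X$ of class $R(\zeta)$. Hence $R$ maps movable classes to movable classes. If $\beta$ is movable and $\nu_{X'} \cdot \beta = 0$, it follows that $R(\beta) = 0$ and $L^3(L+b)^{m-1} \cdot \beta = 0$. Thus $L^jb^{k-j} \cdot \beta = 0$ for all $j \ge 2$. The same is true for $j<2$, as $b^{m+1} = 0$. So $(L+b)^k \cdot \beta = 0$ and $\beta = 0$, proving (ii).

Finally let $N$ be a limit of classes of effective cycles $Z_j$ contained in a proper closed subset $Y \subset X'$. For very general $c \in \PP^m$, the fiber $X \times \{c\}$ is not contained in $Y$ and meets all the $Z_j$ properly. Hence $R(N)$ is supported on a proper closed subset of $X$. If $\nu_{X'} \cdot N = 0$, then $\nu_X \cdot R(N) = 0$, and so $\eta' \cdot N = \eta \cdot R(N) = 0$. This is (iii).
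\end{proof}

\section{Proof of Theorems \ref{extremal} and \ref{negative}}
\label{pfthm23}

In this section $X$, $\nu_X$, $\eta$ and $\alpha$ are as in Proposition \ref{main}. By (A) and Proposition \ref{main}(ii), the set
\[ \mathcal K = \{P \in \Mov_k(X) : \nu_X \cdot P = 1\} \]
is compact and meets every ray of the movable cone.

\begin{proof}[Proof of Theorem \ref{extremal}]
By (A), $\alpha$ is a finite sum of extremal classes of $\Eff_k(X)$. The nef class $\nu_X$ vanishes on all of them, and $\eta$ is positive on at least one. That one is not movable by Proposition \ref{main}(ii), and it is not supported on a proper closed subset by Proposition \ref{main}(iii). This proves (i).

For (ii), choose $\delta > 0$ so small that $\nu_X-\delta\eta$ is positive on $\mathcal K$. Suppose that all the $k$-dimensional subvarieties on which this class is negative lie in a proper closed subset $Y$. Write $\alpha$ as the limit of the classes of $Z_j'+Z_j''$, where both cycles are effective, $Z_j'$ is contained in $Y$, and no component of $Z_j''$ is. By (A) we may assume that $[Z_j']$ and $[Z_j'']$ converge, say to $\alpha'$ and $\alpha''$. Then $\nu_X \cdot \alpha' = \nu_X \cdot \alpha'' = 0$. Proposition \ref{main}(iii) gives $\eta \cdot \alpha' = 0$, while $(\nu_X-\delta\eta) \cdot \alpha'' \ge 0$ gives $\eta \cdot \alpha'' \le 0$. This contradicts $\eta \cdot \alpha > 0$.
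\end{proof}

For the last proof we only need the following properties of the mobility, established in \cite{le}. It is a continuous function on $N_k(X)$, homogeneous of degree $n/(n-k)$, and positive exactly on the big classes. Moreover $\mob(\beta+\beta') \ge \mob(\beta)$ whenever $\beta$ and $\beta'$ are pseudoeffective.

\begin{proof}[Proof of Theorem \ref{negative}]
Let $P_0$ be a point of $\mathcal K$ at which the mobility is maximal. Since $X$ has big movable classes, $\mob(P_0) > 0$ and $P_0$ is big. By compactness of $\mathcal K$ we can choose $s > 0$ such that
\begin{equation}
\label{large}
\eta \cdot (P_0+s\alpha-P) > 0 \quad \mbox{for every } P \in \mathcal K.
\end{equation}
Set $\gamma = P_0+s\alpha$. This is a big class, and $\nu_X \cdot \gamma = 1$.

Let $\gamma = P+N$ be any Zariski decomposition. As $\nu_X$ is nef, we have $\nu_X \cdot P \le 1$. By homogeneity and the choice of $P_0$,
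\[ \mob(P_0) \le \mob(\gamma) = \mob(P) \le (\nu_X \cdot P)^{n/(n-k)}\mob(P_0). \]
Hence $\nu_X \cdot P = 1$, that is, $P \in \mathcal K$ and $\nu_X \cdot N = 0$. By \eqref{large} we have $\eta \cdot N > 0$. Proposition \ref{main}(iii) now shows that $N$ is not supported on a proper closed subset of $X$. In particular it is not the push-forward of a pseudoeffective class from a proper closed subscheme.
\end{proof}

\end{document}
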